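\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde O}
\newcommand{\tM}{\widetilde M}
\newcommand{\hR}{\widehat R}
\newcommand{\hl}{\widehat\ell}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{A simple $m+n^{3/2}$ algorithm for counting spanning trees by incomplete elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

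\begin{abstract}
Li and Yang recently showed that the number of spanning trees of a weighted graph with $n$ vertices and $m$ edges can be approximated within a factor $1\pm\eps$ in $\tO(m+n^{3/2}\eps^{-1})$ time. We give a simpler algorithm and proof for the same theorem. The algorithm runs Gaussian elimination on heavy edges only. What remains is a nonnegative matrix with small Frobenius norm, and in its square the elementary resistance estimate $1/d_u+1/d_v$ is accurate enough to control a determinant sparsifier. Repeating this step $O(\log n)$ times gives the count. The only algorithmic tools we import are a nearly linear time Laplacian preconditioner and the Johnson--Lindenstrauss lemma.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E,w)$ be a connected graph with $n$ vertices, $m$ edges and positive weights. Its weighted number of spanning trees is
\[
 \Tree(G)=\sum_{\text{spanning trees }\tau}\ \prod_{e\in\tau}w_e .
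\]
Kirchhoff's theorem expresses $\Tree(G)$ as a determinant, so it can be computed exactly in matrix multiplication time. A faster approximation was found by Durfee, Peebles, Peng, and Rao \cite{DPPR}, whose determinant sparsifiers give a $(1\pm\eps)$-approximation in $\tO(n^2\eps^{-2})$ time.\footnote{$\tO$ suppresses powers of $\log(nm/\eps)$. We work in the real RAM model, with unit-cost square roots, logarithms, exponentials and uniform random reals.}

Most later progress has come from better estimates of effective resistances. Chu, Gao, Peng, Sachdeva, Sawlani, and Wang \cite{CGPSSW} reached time $m^{1+o(1)}+n^{15/8+o(1)}\eps^{-7/4}$, and Li and Sachdeva \cite{LS} reached $\tO(m+n^{3/2}\eps^{-1})$ on expanders. By a different route, Liu, Peng, and Yang \cite{LPY} obtained $\tO(m^{3/2}\eps^{-1})$. Finally, Li and Yang \cite{LY} proved the bound $\tO(m+n^{3/2}\eps^{-1})$ for general graphs. Their proof solves an $\ell_1$-regularized problem at every vertex, using a particle process, a fast random spanning tree sampler and a flow diffusion solver. It then adds two correction estimators to obtain a resistance oracle, and carries this oracle and its normalizing constant through implicit Schur complements. We show that none of these steps is needed.

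\subsection{Main result}

We reprove the main theorem of \cite{LY}.

\begin{theorem}\label{thm:main}
There is a randomized algorithm with the following guarantee. Given a connected undirected graph $G$ with positive weights such that $w_{\max}/w_{\min}\le n^{O(1)}$, and given $n^{-O(1)}\le\eps\le1/2$, it runs in time
\[
 \tO\bigl(m+n^{3/2}\eps^{-1}\bigr)
\]
and, with probability at least $2/3$, outputs a number in $[(1-\eps)\Tree(G),(1+\eps)\Tree(G)]$.
\end{theorem}

The next two subsections state the three results from which it follows.

\subsection{Eliminating the heavy edges}

Adding a tiny multiple of the identity to the Laplacian puts it in the following class.

\begin{definition}
A symmetric matrix $M$ is \emph{$\gamma$-dominant}, for $0<\gamma\le1$, if its off-diagonal entries are nonpositive and $(M\one)_v\ge\gamma M_{vv}>0$ for every $v$.
\end{definition}

From now until Section~\ref{sec:count}, $M$ is an $n\times n$ $\gamma$-dominant matrix with $z$ nonzero entries and with diagonal entries in $[1/\Lambda,\Lambda]$, and $0<\lambda\le1/4$ is a parameter. In statements about $M$, the notation $\tO$ suppresses powers of $\log(n\Lambda/(\gamma\lambda))$. The signs $\le,\ge$ between vectors or matrices are entrywise, and $\preceq$ is the semidefinite order.

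We run Gaussian elimination on $M$, but at each pivot we use only the $\tO(1/\lambda)$ heaviest edges and set the others aside in a matrix $N$.

\begin{theorem}[Light splitting]\label{thm:split}
In deterministic time $\tO(z+n\lambda^{-2})$ one can reorder the vertices and write
\[
 M=F^TF-N,\qquad F=D^{1/2}(I-T),\qquad N=N^++(N^+)^T,
\]
where $D$ is positive diagonal and $T,N^+\ge0$ are strictly upper triangular. The vectors $\psi=F\one$ and $s=F^TF\one$ are positive, and for all $u,v$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $D_{vv}$, $s_v$ and $\psi_v^2$ lie in $[\gamma^2M_{vv},M_{vv}]$, and $N\one\le(1-\gamma)s$;
\item $N^+_{vu}\le\lambda s_v$;
\item $\one^T(I-2T)^{-1}\one\le n^2$.
\end{enumerate}
\end{theorem}

Property (b) says that the edges set aside are light, and (c) says that walks through $T$ are short. Define the \emph{residual matrix} $A=F^{-T}NF^{-1}$. Then
\begin{equation}\label{eq:residual}
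 M=F^T(I-A)F,\qquad \det M=\det D\,\det(I-A).
\end{equation}
We never form $A$. Lightness makes the traces of its powers small, and therefore cheap to estimate by random walks.

\begin{theorem}[Trace estimation]\label{thm:trace}
We have $\Tr A^2\le2\lambda n$. Moreover, let $f(t)=\sum_{j\ge1}c_jt^j$, where $|c_j|\le3/j$ and $|c_j|\,\|A\|^j\le3\cdot2^{-j/2}$. Then $\Tr f(A)$ can be estimated with mean squared error $O(\lambda^4n)$ in expected time $\tO(z+n\lambda^{-2})$.
\end{theorem}

\subsection{Constructing the determinant sparsifiers}

Next we replace $A$ by $S=(A^2+A^3)/2$. This increases the dominance by a constant factor, and changes the log-determinant by a trace that Theorem~\ref{thm:trace} can estimate. The matrix $S$ is positive semidefinite with trace $O(\lambda n)$. As a result, the resistances of $I-S$ differ from those of $I$ by a total leverage of only $O(\lambda n)$. We oversample this difference by a factor $1/\lambda$, which needs only a constant-factor sketch of it.

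\begin{theorem}[One round]\label{thm:round}
Let $\lambda^2\sqrt n\le\delta\le1$. A randomized algorithm returns a number $\zeta$ and a matrix $\tM$ such that, on an event of probability $1-O(\lambda^4n\delta^{-2})$, called success:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\log\det M-\log\det\tM-\zeta|\le\delta$;
\item if $\gamma>1/2$, then $\tM=I$;
\item if $\gamma\le1/2$, then $\tM$ is $\frac65\gamma$-dominant, has $O(n\lambda^{-2})$ nonzero entries, and satisfies $\gamma^3M_{vv}\le\tM_{vv}\le\frac54M_{vv}$ for all $v$.
\end{enumerate}
The running time, counted as zero outside this event, has expectation $\tO(z+n\lambda^{-2})$.
\end{theorem}

Theorem~\ref{thm:main} follows from $O(\log n)$ rounds with $\lambda^{-2}=\tO(\sqrt n/\eps)$.

\subsection{Some additional remarks}

The closest work is \cite{LY}. We use none of its lemmas, but two ideas come from it: spending $\lambda^{-2}$ time per vertex to leave a remainder of total leverage $O(\lambda n)$, and measuring resistance errors in aggregate. Lemma~\ref{lem:poisson} is a variant of the second moment bounds of \cite{DPPR,LY}; Poisson sample sizes for determinants appear in \cite{Der}. We do not improve the running time of \cite{LY}, and we do not recover its resistance oracle or its sparsifier of $G$ itself.

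Several other ingredients have precedents. Theorem~\ref{thm:split} is an incomplete Cholesky factorization with a drop threshold \cite{MV,Saad}. Its pivot order is a greedy version of the random order in \cite{KS}. Correcting the determinant of a preconditioner by Monte Carlo traces appears in \cite{Reu,HEB}, and closing a sampled walk by a table lookup is the bidirectional method of \cite{LBG}. Repeated sparsified squaring is due to Peng and Spielman \cite{PS}, and sparsifying walk polynomials by sampling paths to \cite{CCLPT}. The approximation $R_{uv}\approx1/d_u+1/d_v$ is studied in \cite{LRH}. The contribution here is the observation that incomplete elimination makes this approximation sufficient on every graph, together with the resulting proof.

\section{Preliminaries}\label{sec:prelim}

Write $b_{uv}=e_u-e_v$. The Laplacian of $G$ is $L=\sum_{(u,v)\in E}w_{uv}b_{uv}b_{uv}^T$, with eigenvalues $0=\sigma_1<\sigma_2\le\dots\le\sigma_n$. Kirchhoff's theorem states that $n\Tree(G)=\prod_{i\ge2}\sigma_i$. Every $\gamma$-dominant matrix is positive definite, since
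\begin{equation}\label{eq:edges}
 M=\diag(M\one)+\sum_{u<v}(-M_{uv})\,b_{uv}b_{uv}^T .
\end{equation}
We write $\Poi(\mu)$ for the Poisson distribution with mean $\mu$. It can be sampled in expected time $O(1+\mu)$. Logarithms are natural.

We import two results.

\begin{lemma}[Laplacian preconditioner {\cite[Theorem 3.1]{KS}}]\label{lem:ks}
Let $\widehat L$ be the Laplacian of a connected weighted graph with $z$ edges, and let $0<\eta<1/2$. In expected time $z\log^{O(1)}(z/\eta)$ one can compute a permuted Cholesky factorization of a matrix $\widehat Z$ such that $\frac12\widehat L\preceq\widehat Z\preceq\frac32\widehat L$ with probability at least $1-\eta$.
\end{lemma}

\begin{lemma}[Johnson--Lindenstrauss \cite{JL}]\label{lem:jl}
Fix $n^2$ vectors and $0<\eta<1/2$. Let $\Gamma$ be a suitably scaled Gaussian matrix with $O(\log(n/\eta))$ columns. With probability at least $1-\eta$, each fixed vector $\xi$ satisfies $\|\xi\|^2\le\|\Gamma^T\xi\|^2\le2\|\xi\|^2$.
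\end{lemma}

Together they give the usual resistance sketch of Spielman and Srivastava \cite{SS}. We need it in the following form, which is derived in Section~\ref{sec:missing}.

\begin{lemma}[Sketch]\label{lem:sketch}
Suppose that an $n\times n$ matrix $P$ can be applied to a vector in time $t$, and put $r_{uv}=b_{uv}^TPM^{-1}P^Tb_{uv}$. In expected time $\tO(z+t)$ one can compute vectors $y_1,\dots,y_n$ of dimension $O(\log(n/\lambda))$ such that, with probability at least $1-2\lambda^4$,
\[
 r_{uv}\le\|y_u-y_v\|^2\le18\,r_{uv}\qquad\text{for all }u,v.
\]
\end{lemma}

\section{Computing the light splitting}\label{sec:split}

This section proves Theorem~\ref{thm:split}. The procedure is Algorithm~\ref{alg:split}. The loads $\phi_v$ serve only to choose the pivots.

\begin{algorithm}[ht]
\caption{Incomplete elimination}\label{alg:split}
$C\leftarrow M$; \ $T,N^+\leftarrow0$; \ $\phi\leftarrow\one$\;
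\While{some vertex remains}{
 Let $v$ be a remaining vertex of least load $\phi_v$, and set $D_{vv}\leftarrow C_{vv}$\;
 Let $J$ be the set of neighbors of $v$ in $C$, and put $c_u=-C_{vu}$ for $u\in J$\;
 \While{$J\neq\varnothing$ and $\max_{u\in J}c_u>\lambda\bigl((M\one)_v+\sum_{u\in J}c_u\bigr)$}{
  Remove a maximizer $u$ from $J$\;
  $T_{vu}\leftarrow c_u/D_{vv}$; \ $\phi_u\leftarrow\phi_u+2\phi_vT_{vu}$\;
 }
 $N^+_{vu}\leftarrow c_u$ for all $u\in J$\;
 Delete row and column $v$ of $C$, and subtract $D_{vv}T_{vu}T_{vu'}$ from each entry $C_{uu'}$\;
}
Number the vertices in order of elimination and return $D,T,N^+$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $\theta$ and $\nu$ be row $v$ of $T$ and of $N^+$, written as columns. Let $C'$ be the matrix after eliminating $v$, padded with zeros. Then
\begin{equation}\label{eq:step}
 C=D_{vv}(e_v-\theta)(e_v-\theta)^T-(e_v\nu^T+\nu e_v^T)+C'.
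\end{equation}
Summing over $v$ gives $M=F^TF-N$.

\textbf{Invariants.}
We claim that $C$ always has nonpositive off-diagonal entries, and that $C_{uu}\le M_{uu}$ and $(C\one)_u\ge(M\one)_u$ for every remaining $u$. Assume this before the step at $v$. Then $D_{vv}\ge(C\one)_v>0$, so the step only decreases entries. This preserves the first two properties. Put $h_v=1-\one^T\theta\le1$. Multiplying \eqref{eq:step} by $\one$ gives
\[
 D_{vv}h_v=(C\one)_v+\one^T\nu\ge\gamma M_{vv},\qquad
 (C'\one)_u=(C\one)_u+\nu_u+D_{vv}h_v\theta_u\ge(C\one)_u
\]
for $u\ne v$. This proves the claim.

\textbf{Properties (a) and (b).}
We have just seen that $\gamma M_{vv}\le D_{vv}h_v\le D_{vv}\le M_{vv}$, so $\gamma\le h_v\le1$. Hence $\psi=D^{1/2}h$ is positive and $\gamma^2M_{vv}\le\psi_v^2\le M_{vv}$. Next,
\[
 s=M\one+N\one\ge M\one,\qquad s=(I-T^T)Dh\le Dh .
\]
Thus $\gamma M_{vv}\le s_v\le M_{vv}$. In particular $M\one\ge\gamma s$, that is, $N\one\le(1-\gamma)s$. The stopping rule of the inner loop gives $N^+_{vu}\le\lambda(M\one+N^+\one)_v\le\lambda s_v$.

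\textbf{Property (c).}
Suppose that $i$ vertices remain. The pivot carries at most a $1/i$ fraction of their total load. Its elimination removes load $\phi_v$ and adds at most $2\phi_v$, so the total grows by a factor at most $(i+1)/i$. By induction, the total load on the last $i$ vertices is at most $n(n+1)/(i+1)$ at this moment. The final loads therefore satisfy
\[
 \phi^T\one\le\sum_{i=1}^n\frac{n(n+1)}{i(i+1)}=n^2 .
\]
They also satisfy $\phi^T=\one^T+2\phi^TT$, so $\phi^T=\one^T(I-2T)^{-1}$.

\textbf{Running time.}
The quantity $(M\one)_v+\sum_{u\in J}c_u$ starts at no more than $C_{vv}\le M_{vv}$ and never falls below $\gamma M_{vv}$. Each removal multiplies it by at most $1-\lambda$. So a row of $T$ has at most $\lambda^{-1}\log(1/\gamma)$ nonzero entries, and each step updates or creates $\tO(\lambda^{-2})$ entries of $C$. Every entry takes part in one sort, at the step that deletes it. With search trees for $C$ and $\phi$, the time is $\tO(z+n\lambda^{-2})$.
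\end{proof}

\section{From the light splitting to trace estimates}\label{sec:trace}

This section proves Theorem~\ref{thm:trace}. Put $U=(I-T)^{-1}=\sum_{j\ge0}T^j$. Since $F^{-1}=UD^{-1/2}\ge0$ and $F^{-T}s=\psi$, property (a) gives
\begin{equation}\label{eq:A}
 A=A^T\ge0,\qquad A\psi=F^{-T}N\one\le(1-\gamma)\psi,\qquad \|A\|\le1-\gamma .
\end{equation}
The norm bound holds because $\diag(\psi)^{-1}A\diag(\psi)$ is nonnegative with row sums at most $1-\gamma$. Two triangular solves apply $A$ to a vector in time $\tO(z+n\lambda^{-2})$.

The following sampler is used both here and in Section~\ref{sec:sparsify}.

\begin{lemma}[Sampling from a product]\label{lem:sampler}
Let $Y$ be a product of $p$ factors. Each factor is $U$, $U^T$, or a stored nonnegative matrix with $\tO(z+n\lambda^{-2})$ nonzero entries. Let $\alpha_u,\beta_v\in\mathbb R^q$ be given, with $\kappa_{uv}=\langle\alpha_u,\beta_v\rangle\ge0$ for all $u,v$. Suppose that $K\ge2$ bounds all $\kappa_{uv}$ and all entries of the stored factors. Then one can list the nonzero values of independent variables $X_{uv}\sim\Poi(Y_{uv}\kappa_{uv})$ in expected time
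\[
 (pq\log K)^{O(1)}\cdot\tO(z+n\lambda^{-2}+m_0),\qquad\text{where }m_0=\sum_{u,v}Y_{uv}\kappa_{uv}.
\]
\end{lemma}

We deduce the theorem first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Let $B=F^TF$, so that $B^{-1}=UD^{-1}U^T$. For $j\ge1$, the matrix $Y=(B^{-1}N)^{j-1}B^{-1}$ is symmetric and nonnegative. Since $B^{-1}s=\one$ and $N\one\le s$, we have $Ys\le\one$. By property (b),
\[
 \Tr A^j=\Tr(YN)=2\sum_{u,v}Y_{uv}s_v\cdot\frac{N^+_{vu}}{s_v}\le2\lambda n .
\]
Use Lemma~\ref{lem:sampler} with $q=1$ to draw $X_{uv}\sim\Poi(\lambda^{-2}Y_{uv}s_v)$. Here $m_0\le n\lambda^{-2}$, and $\log K=\tO(1)$ by property (a). The estimator
\[
 2\lambda^2\sum_{u,v}X_{uv}\frac{N^+_{vu}}{s_v}
\]
has mean $\Tr A^j$ and variance at most $4\lambda^4\cdot\lambda^2m_0\le4\lambda^4n$.

Truncate $f$ at a degree $O(\log(n/\lambda))$ large enough that $\Tr f(A)$ changes by at most $\lambda^2$. Estimate the remaining traces independently. The variance of the result is at most $4\lambda^4n\sum_jc_j^2=O(\lambda^4n)$.
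\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sampler}]
Take copies of $\{1,\dots,n\}$ as layers $0,\dots,p$. If the $i$th factor is stored, its entries are the weights of arcs from layer $i-1$ to layer $i$. If it is $U$ or $U^T$, insert an extra copy between these layers. Join this copy to both layers by identity arcs of weight one, and place the arcs of $T$ or $T^T$ inside it. The resulting digraph is acyclic. The entry $Y_{uv}$ is the total weight of the paths from $u$ in layer $0$ to $v$ in layer $p$, where the weight $\wt(\omega)$ of a path is the product of its arc weights.

Set $\beta(v)=\beta_v$ on layer $p$, and compute $\beta(a)=\sum_{a\to a'}\wt(a,a')\beta(a')$ at all other nodes in reverse topological order. Store the prefix sums of each of these sums. Every $\langle\alpha_u,\beta(a)\rangle$ is a nonnegative combination of the numbers $\kappa_{uv}$, and so is nonnegative. At each node $u$ of layer $0$, start $\Poi(\langle\alpha_u,\beta(u)\rangle)$ independent walkers. A walker from $u$ moves from $a$ to $a'$ with probability
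\[
 \wt(a,a')\,\frac{\langle\alpha_u,\beta(a')\rangle}{\langle\alpha_u,\beta(a)\rangle}.
\]
Binary search over the prefix sums performs a move in $O(q\log n)$ time. The probabilities telescope. Hence the numbers of walkers on the different paths $\omega$ from $u$ to $v$ are independent Poisson variables with means $\wt(\omega)\kappa_{uv}$. Let $X_{uv}$ be their sum.

It remains to bound the number of moves. Doubling all arc weights doubles each stored factor and turns $U$ into $4(I-2T)^{-1}$. By property (c), every factor then has entry sum at most $4n^2K$. Thus $\sum_\omega\wt(\omega)2^{|\omega|}\le(4n^2K)^p$. Choose $l$ with $2^l=K(4n^2K)^p$. Since $|\omega|\le l+2^{|\omega|-l}$, the expected number of moves is at most $lm_0+1$.
\end{proof}

\section{Constructing the determinant sparsifiers}\label{sec:sparsify}

This section proves Theorem~\ref{thm:round}. If $\gamma>1/2$, then $\|A\|<1/2$, so Theorem~\ref{thm:trace} applies to $f(t)=\log(1-t)$. We add $\log\det D$ to its estimate and return the sum as $\zeta$, with $\tM=I$. Equation \eqref{eq:residual} and Chebyshev's inequality finish this case. Assume from now on that $\gamma\le1/2$.

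\subsection{Resistances after squaring}

Put
\[
 S=\tfrac12(A^2+A^3),\qquad g(t)=1+t+\tfrac12t^2,\qquad \Psi=\diag(\psi),\qquad M'=\Psi(I-S)\Psi .
\]
Since $I-S=(I-A)g(A)$, equation \eqref{eq:residual} gives
\begin{equation}\label{eq:square}
 \log\det M=\log\det D-2\log\det\Psi+\log\det M'-\Tr\log g(A).
\end{equation}
By \eqref{eq:A}, $S\ge0$ and $S\psi\le(1-\gamma)^2\psi\le(1-\frac32\gamma)\psi$. Writing $w'_{uv}=\psi_uS_{uv}\psi_v$ and $x=M'\one$, we obtain
\begin{equation}\label{eq:Mprime}
 M'=\diag(x)+\sum_{u<v}w'_{uv}b_{uv}b_{uv}^T,\qquad x_v\ge\tfrac32\gamma\psi_v^2,\qquad M'_{vv}\le\psi_v^2 .
\end{equation}
The vectors $S\psi$ and $x$ are computed exactly by applying $A$ three times.

Let $H=A(I-A)^{-1}A\succeq0$. The resistance in $M'$, its estimate, and a bound on the error are
\[
 R_{uv}=b_{uv}^T(M')^{-1}b_{uv},\qquad \hR_{uv}=\psi_u^{-2}+\psi_v^{-2},\qquad
 r_{uv}=b_{uv}^T\Psi^{-1}H\Psi^{-1}b_{uv}.
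\]

\begin{lemma}\label{lem:resistance}
For $u\ne v$ we have $0\le R_{uv}-\hR_{uv}\le r_{uv}\le\hR_{uv}/\gamma$. Moreover,
\[
 \sum_{u<v}w'_{uv}r_{uv}\le5\lambda n,\qquad
 \sum_{u<v}w'_{uv}\hR_{uv}=\sum_u\frac{(S\psi)_u}{\psi_u}-\Tr S .
\]
\end{lemma}

\begin{proof}
For $|t|<1$ we have $0\le(1+t)/2\le g(t)\le5/2$. Therefore
\[
 0\preceq(I-S)^{-1}-I=H\cdot\tfrac12(I+A)\,g(A)^{-1}\preceq H\preceq\gamma^{-1}I .
\]
Evaluating these forms at $\Psi^{-1}b_{uv}$ gives the first claim. Since $\sum_{u<v}w'_{uv}b_{uv}b_{uv}^T\preceq M'$, Theorem~\ref{thm:trace} gives
\[
 \sum_{u<v}w'_{uv}r_{uv}\le\Tr\bigl(H(I-S)\bigr)=\Tr\bigl(A^2g(A)\bigr)\le\tfrac52\Tr A^2\le5\lambda n .
\]
Finally, $\sum_{u<v}w'_{uv}\hR_{uv}=\sum_u\sum_{v\ne u}S_{uv}\psi_v/\psi_u$.
\end{proof}

\subsection{Determinant sampling with estimated leverage scores}

The next lemma uses estimates $\hl_e$ of the leverage scores to cancel the first-order fluctuation of a sampled determinant. The estimates need not be proportional to the sampling rates. The proof is in Section~\ref{sec:missing}.

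\begin{lemma}[Determinant sampling]\label{lem:poisson}
Let $M'=M_0+\sum_ev_ev_e^T$ be an $n\times n$ positive definite matrix with $M_0\succeq0$, and put $\ell_e=v_e^T(M')^{-1}v_e$. Let $k\ge5$, $\mu_e>0$ and $0\le\ell_e,\hl_e\le\mu_e/k$. For independent $X_e\sim\Poi(\mu_e)$, set
\[
 \tM=M_0+\sum_e\frac{X_e}{\mu_e-\hl_e}\,v_ev_e^T,\qquad
 \Theta=\det\tM\cdot\prod_e\exp(\hl_e)\Bigl(1-\frac{\hl_e}{\mu_e}\Bigr)^{X_e}.
\]
Then
\[
 \E\Theta=\det M',\qquad
 \frac{\E\Theta^2}{(\det M')^2}\le\exp\Bigl(\sum_e\frac{(\ell_e-\hl_e)^2}{\mu_e}+\frac{3n}{k^2}\Bigr).
\]
\end{lemma}

Algorithm~\ref{alg:round} applies this lemma to \eqref{eq:Mprime}.

\begin{algorithm}[ht]
\caption{One round, for $\gamma\le1/2$}\label{alg:round}
Run Algorithm~\ref{alg:split}, compute $S\psi$ and $x$, and put $k=\lambda^{-2}$\;
Compute $y_1,\dots,y_n$ by Lemma~\ref{lem:sketch} with $P=\Psi^{-1}AF$, and let $\kappa_{uv}=\hR_{uv}+\lambda^{-1}\|y_u-y_v\|^2$\;
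Draw independent $X_{uv}\sim\Poi(kw'_{uv}\kappa_{uv})$ for $u<v$ by Lemma~\ref{lem:sampler}\;
Compute an estimate $\widehat f$ of $\Tr f(A)$ by Theorem~\ref{thm:trace}, for $f(t)=\frac12(t^2+t^3)+\log g(t)$\;
$\displaystyle\tM\leftarrow\diag(x)+\sum_{u<v}\frac{X_{uv}}{k\kappa_{uv}-\hR_{uv}}\,b_{uv}b_{uv}^T$\;
$\displaystyle\zeta\leftarrow\log\det D-2\log\det\Psi+\sum_u\frac{(S\psi)_u}{\psi_u}+\sum_{u<v}X_{uv}\log\Bigl(1-\frac{\hR_{uv}}{k\kappa_{uv}}\Bigr)-\widehat f$\;
\Return{$\zeta,\tM$}\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
By \eqref{eq:residual}, $PM^{-1}P^T=\Psi^{-1}H\Psi^{-1}$, so Lemma~\ref{lem:sketch} sketches the numbers $r_{uv}$ defined above. Condition on a correct sketch, which has probability at least $1-2\lambda^4$. By Lemma~\ref{lem:resistance}, for $u\ne v$,
\begin{equation}\label{eq:kappa}
 R_{uv}\le\hR_{uv}+r_{uv}/\lambda\le\kappa_{uv}\le\hR_{uv}+18r_{uv}/\lambda .
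\end{equation}

\textbf{Running time.}
The kernel $\kappa_{uv}$ is the inner product of
\[
 \alpha_u=\bigl(\psi_u^{-2}+\lambda^{-1}\|y_u\|^2,\ 1,\ -2\lambda^{-1}y_u\bigr)
 \quad\text{and}\quad
 \beta_v=\bigl(1,\ \psi_v^{-2}+\lambda^{-1}\|y_v\|^2,\ y_v\bigr).
\]
Apply Lemma~\ref{lem:sampler} with this kernel to $\frac k2\Psi A^2\Psi$ and to $\frac k2\Psi A^3\Psi$. Add the two samples and discard the pairs with $u\ge v$. We have $\log K=\tO(1)$ by property (a), \eqref{eq:kappa} and $r_{uv}\le\hR_{uv}/\gamma$. Using $S\psi\le\psi$ and Lemma~\ref{lem:resistance}, the total rate is
\[
 k\sum_{u,v}w'_{uv}\kappa_{uv}\le k\,(2n+180n)=O(n\lambda^{-2}).
\]
Next, $g(t)=(1+\omega t)(1+\bar\omega t)$ with $\omega=(1+i)/2$. The $j$th Taylor coefficient of $\log g$ is therefore at most $2\cdot2^{-j/2}/j$ in absolute value, and $f$ satisfies the hypotheses of Theorem~\ref{thm:trace}. So every line takes expected time $\tO(z+n\lambda^{-2})$.

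\textbf{Accuracy.}
For the pairs $e=(u,v)$ with $u<v$ and $w'_e>0$, use Lemma~\ref{lem:poisson} with
\[
 M_0=\diag(x),\qquad v_e=\sqrt{w'_e}\,b_e,\qquad \hl_e=w'_e\hR_e,\qquad \mu_e=kw'_e\kappa_e .
\]
Its hypotheses hold by \eqref{eq:kappa}, and its matrix $\tM$ is the one computed by the algorithm. Since $\kappa_e\ge r_e/\lambda$,
\[
 \sum_e\frac{(\ell_e-\hl_e)^2}{\mu_e}\le\sum_e\frac{w'_er_e^2}{k\kappa_e}
 \le\frac\lambda k\sum_ew'_er_e\le5\lambda^4n .
\]
As $\lambda^4n\le1$, the ratio $\Theta/\det M'$ has mean $1$ and variance at most $e^{8\lambda^4n}-1=O(\lambda^4n)$. Equation \eqref{eq:square} and the last identity of Lemma~\ref{lem:resistance} give
\[
 \log\det\tM+\zeta-\log\det M=\log\frac{\Theta}{\det M'}+\bigl(\Tr f(A)-\widehat f\,\bigr).
\]
By Chebyshev's inequality, both terms on the right have absolute value at most $\delta/2$, except with probability $O(\lambda^4n\delta^{-2})$. This is (i).

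\textbf{Progress.}
The ratio $\tM_{vv}/\psi_v^2$ is a nonnegative constant plus a weighted sum of independent Poisson variables. Since $\kappa_{uv}\ge\hR_{uv}\ge\psi_v^{-2}$, each weight is at most $1/(k-1)$. The mean of the ratio is at most $\frac k{k-1}M'_{vv}/\psi_v^2\le\frac{16}{15}$. By the Chernoff bound, except with probability $ne^{-\Omega(k)}=O(\lambda^4n)$, we have $\tM_{vv}\le\frac54\psi_v^2$ for all $v$ and $\sum_{u<v}X_{uv}=O(nk)$. In that case \eqref{eq:Mprime} gives
\[
 (\tM\one)_v=x_v\ge\tfrac32\gamma\psi_v^2\ge\tfrac65\gamma\tM_{vv}.
\]
Also $\gamma\psi_v^2\le x_v\le\tM_{vv}\le\frac54\psi_v^2$, so property (a) gives the remaining bounds in (iii).
\end{proof}

\section{Recursive tree counting}\label{sec:count}

We now iterate Theorem~\ref{thm:round}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $n\ge2$. Rescale so that $w_{\min}=1$, which multiplies $\Tree(G)$ by a known factor. A unit vector orthogonal to $\one$ has two coordinates that differ by at least $n^{-1/2}$. Cauchy--Schwarz along a path between them gives $\sigma_2\ge n^{-2}$. Put $\eta=\eps/(4n^3)$ and $M^{(0)}=L+\eta I$. By Kirchhoff's theorem,
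\[
 0\le\log\det M^{(0)}-\log\bigl(\eta n\Tree(G)\bigr)=\sum_{i\ge2}\log(1+\eta/\sigma_i)\le\eps/4 .
\]

The matrix $M^{(0)}$ is $\gamma_0$-dominant for $\gamma_0=\eta/(\eta+\max_vL_{vv})$, and $\log(1/\gamma_0)=\tO(1)$. Let $\gamma_i=(6/5)^i\gamma_0$, and let $\rho=\tO(1)$ be the least integer with $\gamma_{\rho-1}>1/2$. For a small absolute constant $c>0$, set
\[
 \delta=\frac{\eps}{4\rho},\qquad \lambda^2=\frac{c\,\delta}{\sqrt{n\rho}} .
\]
For $i=0,\dots,\rho-1$, apply Theorem~\ref{thm:round} to $M^{(i)}$ with parameter $\gamma_i$, and call the outputs $\zeta_i$ and $M^{(i+1)}$. Given that the earlier rounds succeeded, a round fails with probability $O(c^2/\rho)$. So all rounds succeed with probability at least $5/6$. In that case $M^{(\rho)}=I$, and $\sum_i\zeta_i$ is within $\eps/4$ of $\log\det M^{(0)}$. The output
\[
 \frac1{\eta n}\exp\Bigl(\sum_i\zeta_i\Bigr)
\]
is then within a factor $e^{\pm\eps/2}$ of $\Tree(G)$, which suffices.

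A successful round other than the last changes each diagonal entry by a factor in $[\gamma_0^3,5/4]$. Hence $\log\Lambda=O(\rho\log(2/\gamma_0))=\tO(1)$ throughout. The first matrix has $O(m)$ nonzero entries, and each later one has $O(n\lambda^{-2})$. The total time, counted as zero if some round fails, therefore has expectation
\[
 \tO(m+n\lambda^{-2})=\tO(m+n^{3/2}\eps^{-1}).
\]
Halt the algorithm at six times this bound. By Markov's inequality, this lowers the success probability by at most $1/6$.
\end{proof}

\section{Missing proofs}\label{sec:missing}

Two lemmas remain to be proved.

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
Let $W\succ0$, and let $\xi_e$ be independent variables with mean zero. Let $Q$ be the Gram matrix $Q_{ee'}=v_e^TW^{-1}v_{e'}$. Expanding in principal minors $Q_{\mathcal I}$,
\[
 \det\Bigl(W+\sum_e\xi_ev_ev_e^T\Bigr)=\det W\sum_{\mathcal I}\det Q_{\mathcal I}\prod_{e\in\mathcal I}\xi_e .
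\]
The products over distinct sets $\mathcal I$ are orthogonal, and $0\le\det Q_{\mathcal I}\le\prod_{e\in\mathcal I}Q_{ee}$ by Hadamard's inequality. So this determinant has mean $\det W$ and second moment at most
\begin{equation}\label{eq:second}
 (\det W)^2\prod_e\bigl(1+Q_{ee}^2\,\E\xi_e^2\bigr)\le(\det W)^2\exp\Bigl(\sum_eQ_{ee}^2\,\E\xi_e^2\Bigr).
\end{equation}

We also use the following identity, which is immediate from the Poisson probabilities. For $c>0$ and any polynomial $\varphi$,
\begin{equation}\label{eq:tilt}
 \E_{X\sim\Poi(\mu)}\bigl[c^X\varphi(X)\bigr]=e^{(c-1)\mu}\,\E_{X\sim\Poi(c\mu)}\bigl[\varphi(X)\bigr].
\end{equation}
Put $a_e=\hl_e/\mu_e\le1/k$. The coefficient of $v_ev_e^T$ in $\tM$ is $X_e/((1-a_e)\mu_e)$.

For the mean, apply \eqref{eq:tilt} to each $X_e$ with $c=1-a_e$. The factors $\exp(\hl_e)$ cancel, and under the new distribution every coefficient has mean $1$. Hence $\E\Theta=\det M'$.

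For the second moment, take $c=(1-a_e)^2$. This leaves a factor $\exp(\sum_e\hl_e^{\,2}/\mu_e)$, and the coefficients now have mean $1-a_e$ and variance $1/\mu_e$. We apply \eqref{eq:second} with $W=M'-\sum_ea_ev_ev_e^T$. Since $W\succeq(1-1/k)M'$ and $k\ge5$, we have $Q_{ee}^2\le(1+3/k)\ell_e^2$. Applying $1-t\le e^{-t}$ to the eigenvalues of $I-(M')^{-1}W$ gives $\det W\le\det M'\exp(-\sum_ea_e\ell_e)$. Altogether,
\[
 \log\frac{\E\Theta^2}{(\det M')^2}
 \le\sum_e\frac{\hl_e^{\,2}-2\hl_e\ell_e+(1+3/k)\ell_e^2}{\mu_e}
 \le\sum_e\frac{(\ell_e-\hl_e)^2}{\mu_e}+\frac3{k^2}\sum_e\ell_e .
\]
Finally, $\sum_e\ell_e=\Tr\bigl((M')^{-1}(M'-M_0)\bigr)\le n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
Add a vertex joined to each $v$ by an edge of weight $(M\one)_v$. This extends $M$ to the Laplacian $\widehat L$ of a connected graph. With $\Pi b=(b,-\one^Tb)$ we have $\Pi^T\widehat L^\dagger\Pi=M^{-1}$. Apply Lemma~\ref{lem:ks} with $\eta=\lambda^4$, and put $Z=\Pi^T\widehat Z^\dagger\Pi$. The matrix $Z$ can be applied by triangular solves, and $\frac23M^{-1}\preceq Z\preceq2M^{-1}$. Squaring $M^{1/2}ZM^{1/2}$ shows that
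\[
 M^{-1}\preceq\tfrac94ZMZ\preceq9M^{-1}.
\]
By \eqref{eq:edges}, $M=CC^T$ for an explicit matrix $C$ with $O(z)$ nonzero entries. Let $y_u$ be row $u$ of $\frac32PZC\Gamma$, and apply Lemma~\ref{lem:jl} with $\eta=\lambda^4$ to the vectors $\frac32C^TZP^Tb_{uv}$.
\end{proof}

\end{document}
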